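\documentclass[reqno,11pt]{amsart}
\usepackage[margin=2.8cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{coro}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\def\R{\mathbb R}\def\Z{\mathbb Z}\def\B{\mathbb B}
\def\cA{\mathcal A}\def\cC{\mathcal C}\def\cG{\mathcal G}
\def\cJ{\mathcal J}\def\cL{\mathcal L}\def\cT{\mathcal T}
\def\eps{\varepsilon}\def\id{\mathrm{id}}\def\dd{\,\mathrm d}
\def\Wh{W_{\mathrm{hom}}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\bil}{bil}
\DeclareMathOperator{\inter}{int}
\newcommand{\step}[1]{\par\smallskip\noindent\textsc{#1.}}

\title[Homogenization with self-contact]{Homogenization with self-contact of porous and
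high-contrast media in finite-strain elastoplasticity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine the macroscopic energy of a three-dimensional elastoplastic body with a
periodic array of closed pores, cracks, or vanishingly soft inclusions, under the
constraint that matter does not interpenetrate. The stored energy need not be convex, has
growth $p>3$, and diverges under compression, for instance logarithmically or like
$(\det F)^{-s}$ with $s<1$. The constraint is global, so pores may close and their walls
may touch. We prove that the $\Gamma$-limit is an integral functional on
non-interpenetrating deformations, whose density is given by a multi-cell formula with
self-contact. No smallness of strains or loads is required. The main tool is a theorem
that imposes affine boundary values on a deformation of the perforated body at a small
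cost in energy, without creating overlaps.

\medskip\noindent
{\it 2020 Mathematics Subject Classification:} 49J45; 74B20; 74C15; 74M15; 74Q05.

\smallskip\noindent
{\it Keywords and phrases:} homogenization, $\Gamma$-convergence, non-interpenetration,
self-contact, high-contrast, finite-strain elastoplasticity.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

When a porous or microcracked solid is compressed far enough, its pores close and their
walls press against one another. The same happens to very soft inclusions in a stiff
matrix. The goal of this paper is to derive by $\Gamma$-convergence an effective energy
that accounts for this mechanism at finite strains.

The variational homogenization of nonconvex energies goes back to Braides \cite{Br} and
M\"uller \cite{Mu}. Perforated domains are treated in \cite{ACDP}, and high-contrast
elastic composites in \cite{BG,CC}. Our starting point is the work of Davoli, Gavioli and
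Pagliari \cite{DGP}, who computed the $\Gamma$-limit for high-contrast composites in
finite-strain elastoplasticity. These results require polynomial growth from above and
allow matter to interpenetrate. The authors of \cite{DGP} single out the inclusion of a
determinant blow-up as an open difficulty.

Some partial answers are known. Unbounded integrands with convex growth are studied in
\cite{AM,DG}, and nonlinear elasticity under small loads in \cite{NS,CCN}. Ruf and
Sch\"affner \cite{RS} proved the upper $\Gamma$-limit inequality for incompressible
composites, building on the relaxation theorem of Conti and Dolzmann \cite{CD}. Contact on
periodic cracks has been homogenized in linearized elasticity, see \cite{CDO}. At finite
strains, Stelzig \cite{St} studied structures made of many bonded polyconvex bodies under
the Ciarlet--Ne\v cas condition \cite{CN}. We know of no earlier theorem that identifies
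the $\Gamma$-limit of a periodically perforated body with self-contact at finite strains.

We consider a body $\Omega\subset\R^3$ made of a matrix $\Omega^1_\eps$ and of isolated,
$\eps$-periodic pores $\Omega^0_\eps$. The energy of a deformation $y$ and a plastic
strain $P$ is
\begin{equation}\label{eq:Jeps}
\cJ_\eps(y,P)=\int_{\Omega^1_\eps}W^1\Big(\frac x\eps,\nabla yP^{-1}\Big)\dd x
+\delta_\eps\int_{\Omega^0_\eps}W^0(\nabla yP^{-1})\dd x
+\int_\Omega\big(H(P)+|\nabla P|^q\big)\dd x ,
\end{equation}
where $\delta_\eps\to0$. The second term is absent if the pores are empty. The density
$W^1$ diverges as the determinant tends to zero, and $y$ must be a limit of injective
maps. Theorem~\ref{thm:main} identifies the $\Gamma$-limit. Hyperelasticity is the special
case $P\equiv I$.

There are three restrictions. The growth exponent is $p>3$, the pores are isolated, and
the blow-up is at most $(\det F)^{-s}$ for some $s<1$. The last condition admits the
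customary logarithmic volumetric terms. In particular, our theorem does not contain that
of \cite{DGP}, which concerns quadratic growth and allows soft fibers and a more general
scaling of the soft phase.

We end with a description of the proof. The lower bound requires us to replace a
deformation $u$ that is uniformly close to the identity by one with identity boundary
values. A cut-off function would destroy injectivity. For planar bi-Lipschitz maps a
substitute was found by Bene\v sov\'a and Kru\v z\'ik \cite{BK}. Here the energy may
concentrate, and the pores may be closed, so that they cannot simply be filled. Our
construction has three stages.

First, we pull $u$ back by an immersion, which places smaller and smaller copies of $u$
near the boundary. This is a version of Kirby's torus trick \cite{Ki} in the form due to
Sullivan \cite{Su}; see also \cite{TV}. It leaves a hole in each cube of a Whitney
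decomposition. Second, we close each hole by shrinking nested balls in the domain and in
the target at the same rate. The shrinking is modeled on Brown's proof of the Schoenflies
theorem \cite{Bro}, and we choose it so fast that the gain in volume outweighs the
distortion. This needs a quantitative form of Alexander's theorem \cite{Al}, which we
prove following his cutting argument and Kneser's normalization of spheres \cite{Kn}.
Related bounds for abstract triangulations appear in \cite{Kg,Mi}. Third, the new map has
many small cavities at the wrong places, and we gather them into the actual pores by
thinning the cell walls. Only this stage needs $s<1$. The rest of the argument adapts the
blow-up method of \cite{FM} and the composition method of \cite{CD,RS}.

\subsection*{Outline of the paper}
Section~\ref{sec:math} states the hypotheses and the results. Section~\ref{sec:pre}
collects the topological tools. Compactness and the correction of boundary values are
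proved in Section~\ref{sec:glue}, and the two $\Gamma$-limit inequalities in
Section~\ref{sec:gamma}. Section~\ref{sec:concl} completes the proofs and treats loads and
plastic dissipation.

\section{Mathematical setting and results}\label{sec:math}

We write $|x|$ for the Euclidean norm and $\|x\|=\max_i|x_i|$. For a matrix, $|F|$ is the
operator norm and $[F]=\max\{|F|,|F^{-1}|\}$. For a set, $|V|$ is its Lebesgue measure. An
\emph{embedding} is a continuous injective map into $\R^3$. We fix $p,q>3$, put
$\alpha=1-3/p$, and identify Sobolev maps with their continuous representatives. Let
$Q_n=(0,n)^3$ and $Q=Q_1$. The integer translates of $\overline Q$ are called
\emph{cells}.

The reference pore is a compact set $Z\subset Q$ such that $Q\setminus Z$ is connected and
satisfies the cone condition. The periodic matrix is $E=\R^3\setminus(Z+\Z^3)$. Given a
bounded, connected, open set $\Omega$ with Lipschitz boundary, we put
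\[
\Omega^0_\eps=\bigcup\big\{\eps(a+Z):a\in\Z^3,\ \eps(a+[-1,2]^3)\subset\Omega\big\},
\qquad \Omega^1_\eps=\Omega\setminus\Omega^0_\eps .
\]
We treat two models at once. In each, deformations are defined on $\Omega^*_\eps$.
\begin{itemize}
\item[\textbf{(V)}] \emph{Voids and cracks.} The set $Z$ contains a two-dimensional
square, $\Omega^*_\eps=\Omega^1_\eps$ and $E^*=E$. The second term of \eqref{eq:Jeps} is
omitted.
\item[\textbf{(S)}] \emph{Soft inclusions.} The set $Z$ has interior points,
$\Omega^*_\eps=\Omega$ and $E^*=\R^3$.
\end{itemize}

Growth is measured by the function
\[
\Psi(F)=1+|F|^p+\theta(\det F)\quad\text{if }\det F>0,\qquad
\Psi(F)=+\infty\quad\text{otherwise}.
\]
We make the following assumptions, with constants $c_0\ge1$ and $0<s<1$.
\begin{enumerate}[label=\textbf{E\arabic*:},ref=E\arabic*]
\item\label{E1} $\theta\colon(0,\infty)\to[0,\infty)$ is convex and nonincreasing,
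$\theta(0+)=+\infty$, and
\[
\theta(ab)\le c_0(1+\theta(a))(1+\theta(b)),\qquad
\theta(a)\le c_0a^{-s}\ \text{ for }a\le1 .
\]
\item\label{E2} $W^1(z,F)\ge0$ is Borel, $\Z^3$-periodic in $z$, and
$\Psi(F)/c_0-c_0\le W^1(z,F)\le c_0\Psi(F)$.
\item\label{E3} There is a modulus of continuity $\varpi$ such that, if $\det F>0$ and
$|A-I|\le1/2$,
\[
|W^1(z,FA)-W^1(z,F)|\le\varpi(|A-I|)\Psi(F).
\]
\item\label{E4} $W^0$ is Borel, $0\le W^0\le c_0\Psi$, and $0\le\delta_\eps\to0$.
\end{enumerate}
\begin{enumerate}[label=\textbf{H\arabic*:}]
\item $\mathsf K\subset\mathsf{SL}(3)$ is nonempty and compact, and
$H\colon\mathsf K\to[0,\infty)$ is continuous.
\end{enumerate}
A frame-indifferent example with $p=4$ is $W^1(F)=|F^TF-I|^2+(\log\det F)^2$. For matrices
of positive determinant, \ref{E1} gives
\begin{equation}\label{eq:Psi}
\Psi(FG)\le C\Psi(F)\Psi(G),\qquad
\Psi(F)\le C\big(1+|F|^p+(\det F)^{-s}\big)\le C[F]^p .
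\end{equation}

\begin{definition}\label{def:A}
For a bounded open set $U$, the class $\cA(U)$ of \emph{non-interpenetrating deformations}
consists of the maps $y\in W^{1,p}_{\rm loc}(U;\R^3)$ with $\int_U\Psi(\nabla y)<\infty$
that are locally uniform limits of embeddings of $U$.

Let $O$ be an open cube with integer vertices. A \emph{test map for $O$} is a map
$v\in W^{1,p}_{\rm loc}(E^*;\R^3)$ with $\int_{O\cap E^*}\Psi(\nabla v)<\infty$ that is a
locally uniform limit of embeddings of $E^*$ equal to the identity outside $O$. The set of
test maps for $Q_n$ is denoted by $\cT_n$.
\end{definition}

Limits of injective maps are an established way to model contact, see \cite{Pa,IO}. The
class $\cA(U)$ contains all injective deformations of finite energy. It is closed under
locally uniform convergence with bounded energy, because $\Psi$ is polyconvex. Its elements
satisfy the Ciarlet--Ne\v cas condition by Lemma~\ref{lem:deg}.

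We define $\cJ_\eps$ by \eqref{eq:Jeps} on
$\cA(\Omega^*_\eps)\times W^{1,q}(\Omega;\mathsf K)$, and as $+\infty$ elsewhere. For
continuous $y$ and $P$ on $\overline\Omega$, we write $(y_\eps,P_\eps)\to(y,P)$ if
$\sup_{\Omega^*_\eps}|y_\eps-y|+\sup_\Omega|P_\eps-P|\to0$. The effective density is
\begin{equation}\label{eq:Whom}
\Wh(F,G)=\inf_{n\ge1}\ \inf_{v\in\cT_n}\ \frac1{n^3}\int_{Q_n\cap E}
W^1\big(z,F\nabla v(z)G^{-1}\big)\dd z ,\qquad \det F>0,\ G\in\mathsf K .
\end{equation}
The limiting functional is
\[
\cJ(y,P)=\int_\Omega\big(\Wh(\nabla y,P)+H(P)+|\nabla P|^q\big)\dd x
\]
on $\cA(\Omega)\times W^{1,q}(\Omega;\mathsf K)$, and $+\infty$ elsewhere.

\begin{theorem}\label{thm:main}
In both models, $\cJ_\eps$ $\Gamma$-converges to $\cJ$. More precisely, the following hold
along every sequence $\eps\to0$.
\begin{enumerate}
\item If $\cJ_\eps(y_\eps,P_\eps)$ and $\inf_{\Omega^*_\eps}|y_\eps|$ are bounded, then a
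subsequence of $(y_\eps,P_\eps)$ converges to an element of
$\cA(\Omega)\times W^{1,q}(\Omega;\mathsf K)$.
\item If $(y_\eps,P_\eps)\to(y,P)$, then $\cJ(y,P)\le\liminf\cJ_\eps(y_\eps,P_\eps)$.
\item For all $y\in\cA(\Omega)$ and $P\in W^{1,q}(\Omega;\mathsf K)$ there are
$y_\eps\in\cA(\Omega^*_\eps)$, equal to $y$ near $\partial\Omega$, such that
$(y_\eps,P)\to(y,P)$ and $\cJ_\eps(y_\eps,P)\to\cJ(y,P)$.
\end{enumerate}
Moreover, $\Psi(F)/C-C\le\Wh(F,G)\le C\Psi(F)$. In particular, $\Wh(F,G)\to+\infty$ as
$\det F\to0$.
\end{theorem}

The convergence is uniform also in the soft inclusions, because the surrounding walls
confine them. Body forces, which are not continuous perturbations in the setting of
\cite{DGP}, can therefore be added.

\begin{coro}\label{cor:min}
Let $y_0\in\cA(\Omega)$, $\emptyset\ne\Gamma_D\subset\partial\Omega$ and
$f\in L^1(\Omega;\R^3)$. Let $\mathcal D\ge0$ be a continuous functional on
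$C(\overline\Omega;\mathsf K)$. Under the condition $y=y_0$ on $\Gamma_D$, the infima of
\[
\cJ_\eps(y,P)+\mathcal D(P)-\int_{\Omega^*_\eps}f\cdot y\dd x
\]
converge to the minimum of
$\cJ(y,P)+\mathcal D(P)-|Q\cap E^*|\int_\Omega f\cdot y\dd x$, which is attained. Almost
minimizers converge, up to subsequences, to minimizers.
\end{coro}

The core of the paper is the next result. It is stated for period $1$.

\begin{theorem}[Boundary correction]\label{thm:glue}
There are absolute constants $\eta>0$ and $k_0\in\mathbb N$, and for every $M\ge1$
constants $C$ and $m_0$, with the following property. Let $k\ge10$ and $m\ge m_0$ be
integers, let $n=km$, and put
\[
O=(-k_0m,n+k_0m)^3,\qquad O^+=(-4m,n+4m)^3,\qquad O^-=(4m,n-4m)^3 .
\]
Suppose that $u\in\cA(O\cap E^*)$ satisfies $|u-\id|\le\eta m$, and that
$\int_{R\cap E}\Psi(\nabla u)\le Mm^3$ for each cube $R=m(a+Q)\subset O$ with $a\in\Z^3$.
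Then there is a test map $v$ for $O^+$ such that $v=u$ on $O^-\cap E^*$ and
\[
\int_{(O^+\setminus O^-)\cap E}\Psi(\nabla v)\dd x\le Ck^2m^3 .
\]
\end{theorem}

\section{Preliminaries}\label{sec:pre}

We use the following classical theorems.
\begin{itemize}
\item A piecewise linear (PL) $2$-sphere in $\R^3$ bounds a PL ball \cite{Al}.
\item A bicollared topological $2$-sphere in $\R^3$ bounds a closed topological ball
\cite{Bro}.
\item An embedding of an open subset of $\R^3$ is a uniform limit of PL embeddings
\cite{Mo}.
\item (Smale--Hirsch theory, \cite{Hi} and \cite[Section~7.2]{EM}.) Let $c\subset\R^3$ be
a segment or a square, and let $g$ be a smooth immersion into $\R^3$ of a neighborhood in
$\R^3$ of its relative boundary $\partial c$. Suppose that $\nabla g|_{\partial c}$ extends
to a continuous map $A\colon c\to\mathsf{GL}^+(3)$. Then there is an immersion of a
neighborhood of $c$ that equals $g$ near $\partial c$ and whose gradient on $c$ is
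homotopic to $A$ relative to $\partial c$.
\end{itemize}
Maps in $W^{1,p}_{\rm loc}$ are differentiable almost everywhere. If their Jacobian is
positive almost everywhere, the area formula shows that preimages of null sets are null.
The chain rule then holds for compositions with Lipschitz outer maps.

\subsection{Limits of embeddings}

\begin{lemma}\label{lem:deg}
Let embeddings $f_i$ converge to $y$ uniformly near $x$, and let $y$ be differentiable at
$x$ with $\det\nabla y(x)\ne0$. For each small neighborhood $B$ of $x$, a fixed
neighborhood of $y(x)$ is contained in $f_i(B)$ for all large $i$. For large $i$, the
orientation of $f_i$ near $x$ is the sign of $\det\nabla y(x)$. If $y\in\cA(U)$, then
$\int_V\det\nabla y\le|y(V)|$ for every Borel set $V\subset U$.
\end{lemma}

\begin{proof}
On a small sphere around $x$, the maps $f_i$ are close to the affine approximation of $y$.
The first two assertions follow by degree theory. If $y\in\cA(U)$, the first assertion and
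the injectivity of $f_i$ give $y^{-1}(y(x))=\{x\}$ for almost every $x$. The area formula
gives the inequality.
\end{proof}

\begin{lemma}[Filling]\label{lem:fill}
Let $f$ be an embedding of a connected open set $U$. Let $\{R\}$ be a family of disjoint
closed cubes, locally finite in $U\cup\bigcup R$, with $\partial R\subset U$ and
$\diam f(\partial R)<\diam f(U\setminus R)$. Then there is an embedding $\tilde f$ of
$U\cup\bigcup R$ that equals $f$ outside $\bigcup\inter R$ and satisfies
$f(U\cap R)\subset\tilde f(R)\subset\operatorname{conv}f(\partial R)$.
\end{lemma}

\begin{proof}
The sphere $f(\partial R)$ bounds a ball $R^f$, and $f|_{\partial R}$ extends by coning to
a homeomorphism $R\to R^f$. The sets $U\setminus R$ and $U\cap\inter R$ are connected, and
$f(U)$ is open. Their images thus lie on opposite sides of $f(\partial R)$. By the
assumption on diameters, $f(U\setminus R)$ lies outside. The balls $R^f$ are disjoint,
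since each of them misses the boundaries of the others.
\end{proof}

Fix $\beta\in(0,1/8)$ with $Z\subset(2\beta,1-2\beta)^3$. We call $[\beta,1-\beta]^3$ and
its integer translates the \emph{inner cubes}. For $u\in\cA(Q\cap E^*)$ there is
$\tilde u\in W^{1,p}(Q;\R^3)$, equal to $u$ outside the inner cube, such that
\begin{equation}\label{eq:ext}
\|\nabla\tilde u\|_{L^p(Q)}+\operatorname*{osc}_{Q\cap E^*}u
+\sup_{Q\cap E^*}|u-\tilde u|\le C\|\nabla u\|_{L^p(Q\cap E)} .
\end{equation}
To obtain $\tilde u$, interpolate between $u$ and its mean over
$Q\setminus[2\beta,1-2\beta]^3$ with a cut-off function. The estimate follows from the
Poincar\'e and Morrey inequalities. In model (S) we also use that $u$ maps the inner cube
into the convex hull of the image of its boundary, as embeddings do. The map $\tilde u$
need not be injective.

\subsection{Balls of controlled distortion}

Let $\B^d$ be the closed unit ball of $\R^d$, and $\B=\B^3$. For a homeomorphism $G$, let
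$\bil G$ be its bi-Lipschitz constant for the path metrics. An \emph{$L$-ball} is a set
$\Phi(\B)\subset\R^3$ with $\bil\Phi\le L$. For a $d$-ball $X$ made of unit $d$-cubes we
put
\[
\Lambda(X)=\inf\big\{\bil\Phi\cdot\bil(\Phi|_{\partial\B^d}):\
\Phi\colon\B^d\to X\text{ is a homeomorphism}\big\},
\]
where boundaries carry their own path metrics.

A \emph{wall} at height $h\in\Z$ is a set $\gamma\times[h,h+1]$, where $\gamma$ is a simple
closed edge path of the grid $\Z^2$. Its \emph{prism} is $\Delta_\gamma\times[h,h+1]$,
where $\Delta_\gamma$ is the disc bounded by $\gamma$. Take finitely many walls such that
the curves of distinct walls at equal or adjacent heights are disjoint. The sum modulo $2$
of the boundaries of their prisms is a closed surface, which we call \emph{terraced}. Each
of its components is the terraced surface defined by its own walls, because a horizontal
$2$-cycle vanishes.

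\begin{lemma}\label{lem:terr}
If a terraced sphere in $[0,N]^3$ bounds the ball $D$, then $\Lambda(D)\le\exp(CN^6)$.
\end{lemma}

\begin{proof}
We write $\mathsf M$ for numbers of the form $\exp(CN^3)$.

\step{Step 1: two elementary constructions}
By radial extension, a bi-Lipschitz homeomorphism $\phi\colon\partial X\to\partial X'$
extends to a homeomorphism $G\colon X\to X'$ with
\begin{equation}\label{eq:cone}
\bil G\le C\Lambda(X)\Lambda(X')\bil\phi .
\end{equation}
Next, attach a $d$-cube to a cubical $d$-manifold along a $(d-1)$-ball in both boundaries.
The old and the new manifold are PL homeomorphic by a map that is the identity outside the
adjacent cubes \cite[Chapter~3]{RoS}. In the complexes below, the number of cubes at a
vertex is bounded, so only finitely many local configurations occur. Hence this map and its
restriction to the boundary have $\bil\le C$.

A $2$-disc $\Delta$ made of grid squares is shellable \cite{Sa}: it can be built by
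attaching one square at a time along an arc. If $\Delta\subset[0,N]^3$, it follows that
$\Lambda(\Delta)\le\mathsf M$ and $\Lambda(\Delta\times[0,1])\le\mathsf M$.

\step{Step 2: attaching a ball}
Let $X,Y\subset[0,N]^3$ be cubical $3$-balls that meet in a disc
$\Delta\subset\partial X\cap\partial Y$. We claim that
\begin{equation}\label{eq:attach}
\Lambda(X\cup Y)\le\mathsf M\Lambda(X)\Lambda(Y),\qquad
\Lambda(X)\le\mathsf M\Lambda(X\cup Y)\Lambda(Y).
\end{equation}
Attach $Y_0=\Delta\times[0,1]$ abstractly to $X$ along $\Delta\times\{0\}$, one cube at a
time, in a shelling order of $\Delta$. This gives a homeomorphism $X\to X\cup_\Delta Y_0$
with $\bil\le\mathsf M$, also on the boundary. Apply \eqref{eq:cone} with $d=2$ to the discs
complementary to $\Delta$ in $\partial Y_0$ and $\partial Y$. It extends the identity of
$\Delta$ to a homeomorphism $\partial Y_0\to\partial Y$ with $\bil\le\mathsf M$. By
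\eqref{eq:cone} with $d=3$, this extends to $Y_0\to Y$ with $\bil\le\mathsf M\Lambda(Y)$.
Composition yields $G\colon X\to X\cup Y$ with $\bil G\le\mathsf M\Lambda(Y)$ and
$\bil(G|_{\partial X})\le\mathsf M$. Both inequalities follow.

\step{Step 3: induction}
Fix $\mathsf M$ as in Steps 1 and 2. We show that $\Lambda(D)\le\mathsf M^{3\nu}$, where
$\nu\le CN^3$ is the number of walls of $\Sigma=\partial D$. Choose a wall whose disc
$\Delta_\gamma$ has least area, and let $Y$ be its prism. No other curve at the same or an
adjacent height meets $\Delta_\gamma$. Hence $\inter Y$ misses $\Sigma$, and each of the two
lids of $Y$ either lies in $\Sigma$ or meets $\Sigma$ only along its boundary. Deleting the
wall gives the terraced surface $\Sigma+\partial Y$.

If both lids lie in $\Sigma$, then $D=Y$. If exactly one does, $\Sigma+\partial Y$ bounds a
ball $D'$, and one of $D,D'$ is obtained from the other by attaching $Y$ along a disc. If
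neither does, $\Sigma+\partial Y$ consists of two spheres with $\nu-1$ walls in total,
which bound balls $D_1$ and $D_2$. When $Y\subset D$, we have $D=D_1\cup Y\cup D_2$, glued
along the lids. Otherwise the spheres are nested, say $D_2\subset D_1$. Then $D_1$ is
obtained by attaching the ball $Y\cup D_2$ to $D$ along a disc. In each case
\eqref{eq:attach} closes the induction.
\end{proof}

\begin{proposition}\label{prop:ball}
Let $\cG$ be the $1$-skeleton of the unit grid, and let $\Sigma\subset(0,N)^3$ be a PL
sphere that encloses a grid vertex $o$. Let $\{B_i\}$ be at most $N$ disjoint closed cubes
of diameter less than $1$, with axes parallel to the grid, centered on $\cG$ and containing
no vertex. Suppose that $\Sigma\cap\cG$ is covered by connected sets
$\Delta_i\subset\Sigma\cap\inter B_i$. Then $o$ lies in an $\exp(N^C)$-ball whose boundary
is within distance $4$ of $\Sigma$. The constant $C$ is absolute.
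\end{proposition}

\begin{proof}
\step{Step 1: a sphere that meets $\cG$ at most $N$ times}
Enlarge the $B_i$ slightly so that their boundaries are transverse to $\Sigma$. Each
$\partial B_i$ meets $\cG$ in two poles. Call a curve of $\Sigma\cap\partial B_i$
\emph{essential} if it separates them. Let $\Sigma_0$ be a component of
$\Sigma\setminus\bigcup\inter B_i$. Each of its boundary curves bounds a disc in some
$\partial B_i$ that avoids the first pole. Push these discs into $B_i$ to different depths.
This closes $\Sigma_0$ to an embedded sphere that crosses $\cG$ once for each essential
boundary curve.

An essential curve links a line of $\cG$. The disc of $\Sigma\setminus\Sigma_0$ that it
bounds therefore meets $\cG$, and so contains one of the $\Delta_i$. These discs are
disjoint, so $\Sigma_0$ has at most $N$ essential boundary curves. Modulo $2$, the sum of
all the new spheres differs from $\Sigma$ by cycles in the $B_i$. Hence one of them encloses
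$o$. We call it $\Sigma'$ and put it in general position with respect to the grid.

\step{Step 2: a cubical sphere}
The sphere $\Sigma'$ meets each grid square in arcs and closed curves. We keep the graph
formed by the arcs, and rebuild a surface from it in a finer grid of mesh $1/(CN)$. First we
move the points of $\Sigma'\cap\cG$ to fine vertices in the open middle thirds of their
edges, preserving their order.

Then we apply the following construction to each grid square $c$, and afterwards to each
grid cube $c$. On $\partial c$ we are given disjoint spheres $\gamma$. For a square they are
the pairs of endpoints of the arcs, and for a cube they are the closed curves formed by the
new arcs. Fix a vertex of $c$, and let $c_\gamma$ be the side of $\gamma$ in $\partial c$
that avoids it. The sets $c_\gamma$ are nested or disjoint. Choose distinct depths
$e_\gamma$ in the fine grid that increase with inclusion. Take them in $(1/6,1/3)$ for
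squares and in $(0,1/6)$ for cubes. Let $\mathrm{pr}_e$ be the nearest point projection
onto the concentric square or cube at depth $e$. We span $\gamma$ by
\[
\mathrm{pr}_{e_\gamma}(c_\gamma)\ \cup\bigcup_{0\le e\le e_\gamma}\mathrm{pr}_e(\gamma).
\]
In a square these sets are disjoint fine edge paths, which within distance $1/6$ of the
sides are perpendicular to them. In a cube they are therefore disjoint discs made of fine
squares. All these discs together form a closed surface $\Sigma''$.

The closed curves on the boundaries of the cubes correspond to the boundary circles of a
regular neighborhood of the graph in $\Sigma'$. By Euler's formula for each component of
the graph, all components of $\Sigma''$ are spheres. A ray in $\cG$ from $o$ crosses
$\Sigma''$ and $\Sigma'$ equally often. Hence some component of $\Sigma''$ bounds a ball
$D_0\ni o$ made of fine cubes. Its boundary lies within distance $3$ of $\Sigma$.

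\step{Step 3: a terraced sphere}
In units of the fine grid write $D_0=\bigcup_hX_h\times[h,h+1]$. Let $X^e$ be the closed
$e$-neighborhood of a planar set $X$ for the maximum norm, and put
\[
D=\bigcup_h\Big(X_h^{1/8}\times[h+\tfrac14,h+\tfrac34]\Big)\cup
\Big((X_{h-1}\cup X_h)^{1/4}\times[h-\tfrac14,h+\tfrac14]\Big).
\]
Consecutive slices have disjoint boundaries. So $\partial D$ is terraced in the coordinates
$(8x_1,8x_2,2x_3-\frac12)$. Consider the monotone piecewise linear function that collapses
each interval $[h-\frac14,h+\frac14]$ to $h$. Applied to each coordinate, it maps $D$ into
$D_0\subset D$, and the linear homotopy to the identity stays in $D$. Thus $D$ is a
contractible $3$-manifold, and $\partial D$ is a sphere. Lemma~\ref{lem:terr} applies in a
box of side $CN^2$.
\end{proof}

\subsection{An immersion of the boundary layer}\label{sec:imm}

Let $n=km$ with $k\ge10$, and put $d(x)=\min\{m,\dist(x,\partial Q_n)\}$ for $x\in\R^3$. The
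\emph{core} is $[m,n-m]^3$. For $j\ge1$ we tile the frame
\[
[2^{-j}m,n-2^{-j}m]^3\setminus(2^{1-j}m,n-2^{1-j}m)^3
\]
by at most $Ck^24^j$ cubes of side $\ell=2^{-j}m$. These are the \emph{Whitney cubes}, and
$\ell\le d\le2\ell$ on each of them. The \emph{normalized coordinates} of a Whitney cube are
obtained by the translation and dilation that turn it into $\{\|x\|\le6\}$. Let $\mathcal N$
be the set that remains of $Q_n$ when $\{\|x\|\le1/4\}$ is removed from every Whitney cube.

\begin{lemma}\label{lem:imm}
There are an absolute constant $C_0\in\mathbb N$ and a map $g$, equal to the identity on the
core, with the following property. For each $x\in\mathcal N$, the map $g$ is defined on
$B_x=B(x,d(x)/C_0)$ and satisfies $|g-\id|\le C_0m$ there, and $(d(x)/m)\,g$ is an
orientation-preserving $C_0$-bi-Lipschitz embedding of $B_x$.
\end{lemma}

\begin{proof}
By scaling we may take $m=1$. The boundaries of the Whitney cubes form a $2$-complex, in
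which faces of larger cubes are subdivided by those of smaller ones. Near the core let
$g=\id$. Near each vertex $a$ outside the core let $g(x)=\lfloor a\rfloor+(x-a)/d(a)$. By
Smale--Hirsch theory we extend $g$ to an immersion near each remaining edge, in such a way
that its gradient along the edge is homotopic, with fixed ends, to a path of positive
multiples of $I$. The gradient along the boundary of each square is then a contractible
loop. So $g$ extends to an immersion near each square.

We make these choices uniformly. Call two edges, or two squares, equivalent if a translation
and dilation takes one to the other and matches the germs of $g$ along their boundaries up
to an additive constant. We use one extension for each class. The numbers $d(a)$ are powers
of $2$, and $g(a)-g(a')$ takes finitely many values for adjacent vertices. So the number of
classes of edges, and then of squares, is bounded independently of $k$. The required bounds
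therefore hold on collars of a fixed relative width around the boundaries of the cubes.
Finally, in each Whitney cube we precompose $g$ with a fixed radial bi-Lipschitz map that is
the identity on the boundary and squeezes $\{1/8\le\|x\|\le6\}$ into the collar.
\end{proof}

Let $f$ satisfy $|f-\id|\le2\eta m$, where $\eta=10^{-4}C_0^{-2}$. Since $g(B_x)$ contains
$B(g(x),m/C_0^2)$, we may define the \emph{lift}
\[
\mathsf Lf(x)=(g|_{B_x})^{-1}\big(f(g(x))\big)
\]
at all $x\in\mathcal N$ for which $f(g(x))$ is defined. It satisfies
\begin{equation}\label{eq:lift}
|\mathsf Lf(x)-x|\le 10^{-3}d(x)/C_0 .
\end{equation}
It follows that $\mathsf Lf=(g|_{B_x})^{-1}\circ f\circ g$ on the concentric ball of half
the radius. If $f$ is an embedding, so is $\mathsf Lf$. Indeed, two points with the same
image lie in a common ball $B_x$ and have the same image under $f\circ g$.

\section{Compactness and boundary correction}\label{sec:glue}

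\subsection{Compactness}

\begin{proof}[Proof of Theorem~\ref{thm:main}(1)]
The plastic strains are compact by Morrey's embedding. By \eqref{eq:Psi} and \ref{E2}, the
integrals $\int_{\Omega^1_\eps}\Psi(\nabla y_\eps)$ are bounded. Applying \eqref{eq:ext} in
each perforated cell, we find $\tilde y_\eps\in W^{1,p}(\Omega;\R^3)$ with
\begin{equation}\label{eq:ext2}
\|\nabla\tilde y_\eps\|_{L^p(\Omega)}
+\eps^{-\alpha}\sup_{\Omega^*_\eps}|y_\eps-\tilde y_\eps|
\le C\|\nabla y_\eps\|_{L^p(\Omega^1_\eps)} .
\end{equation}
Hence a subsequence converges uniformly to some $y\in W^{1,p}(\Omega;\R^3)$.

We may assume that the measures $\theta(\det\nabla y_\eps)\dd x$ on $\Omega^1_\eps$ converge
weakly-$*$ to $\nu$. Put $\kappa=|Q\cap E|$ and $\theta(0)=+\infty$. For a closed cube
$R\subset\Omega$, Lemma~\ref{lem:deg} gives
$\limsup\int_{R\cap\Omega^1_\eps}\det\nabla y_\eps\le|y(R)|$. By Jensen's inequality,
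\[
\nu(R)\ge\kappa|R|\,\theta\Big(\frac{|y(R)|}{\kappa|R|}\Big).
\]
We shrink $R$ to a point where $y$ is differentiable and $\nu$ has a density. This shows
that $\theta(|\det\nabla y|/\kappa)$ is integrable, and by \ref{E1} so is
$\theta(|\det\nabla y|)$. In particular $y$ is not constant.

For small $\eps$, Lemma~\ref{lem:fill} therefore applies to embeddings close to $y_\eps$ and
to the inner cubes of the perforated cells. We obtain embeddings of $\Omega$ that converge
locally uniformly to $y$. By Lemma~\ref{lem:deg} they preserve orientation, and then
$\det\nabla y\ge0$ almost everywhere. Thus $y\in\cA(\Omega)$.
\end{proof}

\subsection{Closing a shell}

Let $A=\{1<\|x\|<6\}$. The next proposition turns a map on the shell $A$ into a map on the
whole cube. Pores are represented by a finite set $\cC$ of points at which the map opens a
cavity. The energy is weighted near these points.

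\begin{proposition}\label{prop:close}
For every $M\ge1$ there are $C$ and $m_0$ such that the following holds for $m\ge m_0$. Let
$\cC\subset\{\|x\|\le7\}$ have mutual distances at least $1/(Mm)$, and put
$\omega=\min\{1,m\dist(\cdot,\cC)\}$. Let embeddings $f_i$ of $A$ converge locally uniformly
on $A\setminus\cC$ to $w\in W^{1,p}_{\rm loc}(A\setminus\cC;\R^3)$. Assume that
\begin{gather}
\|f_i(x)-x\|\le\tfrac14,\quad |f_i-w|\le Mm^{-\alpha},\quad
|w(x)-w(x')|\le M\big(|x-x'|^\alpha+m^{-\alpha}\big),\label{eq:hyp1}\\
\int_A\big(|\nabla w|+\omega^p\Psi(\nabla w)\big)\dd x\le M .\label{eq:hyp2}
\end{gather}
Then there are a point $z_*$ with $\|z_*\|<5$, a bi-Lipschitz homeomorphism $\pi$ of $\R^3$,
a locally bi-Lipschitz embedding $\varphi\colon\R^3\setminus\{z_*\}\to\{\|x\|>2\}$, and a
$C$-Lipschitz function $\varrho\colon\R^3\to(0,1]$. They satisfy $\pi=\varphi=\id$ and
$\varrho=1$ on $\{\|x\|\ge5\}$. Moreover,
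\[
w'=\pi\circ w\circ\varphi,\qquad \cC'=\{z_*\}\cup\varphi^{-1}(\cC),\qquad
\omega'=\min\{1,m\dist(\cdot,\cC')/\varrho\}
\]
have the following properties.
\begin{enumerate}
\item $|a-a'|\ge\varrho(a)/(Cm)$ for distinct $a,a'\in\cC'$.
\item $\int_{\{\|z\|<6\}}\varrho^{-1}(\omega')^{2p}\,\Psi(\nabla w')\dd z\le C$.
\item $\omega'(z)\le C(M,m)\min\{\omega(\varphi(z)),|z-z_*|\}$. For $0<r<1/2$, the map
$\varphi$ agrees outside $B(z_*,r)$ with a bi-Lipschitz homeomorphism $\varphi^{(r)}$ of
$\R^3$. The bi-Lipschitz constants of $\pi$ and $\varphi^{(r)}$ are bounded in terms of $M$,
$m$ and $r$.
\end{enumerate}
\end{proposition}

\begin{proof}
Put $r_0=5$, $r_j=3+1/j$ for $j\ge1$, $\gamma_j=(r_j-r_{j+1})/10$ and
$J=\lfloor m^{\alpha/3}\rfloor$. For large $m$ we have $Mm^{-\alpha}\le\gamma_j/100$ whenever
$j\le J+1$.

\step{Step 1: nested balls}
We claim that for $1\le j\le J+1$ there is an $\exp(Cj^C)$-ball $D_j$ such that
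$\{\|x\|\le2\}\subset D_j\subset\{\|x\|\le9/2\}$ and, away from $\cC$,
\begin{equation}\label{eq:levels}
\|w\|\le r_j+2\gamma_j\ \text{ on }A\cap D_j,\qquad
\|w\|\ge r_j-2\gamma_j\ \text{ on }A\setminus D_j .
\end{equation}
Define $h$ by $M(4h)^\alpha=\gamma_j/4$. By Fubini's theorem we can translate the grid of
mesh $h$ so that its $1$-skeleton $\cG$ has the following properties. It misses $\cC$, the
map $w$ is absolutely continuous on it, $\int_{\cG\cap A}|\nabla w|\le Ch^{-2}$, and $w$ is
differentiable with positive Jacobian at almost every point of $\cG\cap A$. By the
one-dimensional area formula, there is $r$ with $|r-r_j|<\gamma_j/2$ such that
\[
X=\{x\in\cG\cap A:\|w(x)\|=r\}
\]
has at most $Ch^{-2}/\gamma_j$ elements, contains no vertex, and consists of such points of
differentiability.

Take disjoint small cubes $B_x$ centered at the points $x\in X$. By Moise's theorem we may
assume that the $f_i$ are PL, at the price of an arbitrarily small change in
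\eqref{eq:hyp1}. By degree theory $f_i(A)\supset\{3/2\le\|z\|\le11/2\}$. So
$\Sigma=f_i^{-1}(\{\|z\|=r\})$ is a PL sphere that encloses $\{\|x\|\le2\}$.
Lemma~\ref{lem:deg} gives small cubes $B'_x$, centered at $w(x)$, with
$B'_x\subset f_i(\inter B_x)$ for all large $i$. For large $i$, the connected sets
$f_i^{-1}(B'_x\cap\{\|z\|=r\})$ cover $\Sigma\cap\cG$. This is because $f_i\to w$ uniformly
on $\cG\cap\{2\le\|x\|\le5\}$.

Fix such an $i$. Proposition~\ref{prop:ball}, with $N\le Cj^C$, gives an $\exp(Cj^C)$-ball
$D_j$ that contains a vertex in $\{\|x\|\le2\}$ and whose boundary lies within $4h$ of
$\Sigma$. By \eqref{eq:hyp1}, $|\,\|f_i\|-r_j|<\gamma_j$ on $\partial D_j$. The two sets
\[
\{\|x\|\le2\}\cup\{\|f_i\|\le r_j-\gamma_j\},\qquad
\{\|x\|\ge9/2\}\cup\{\|f_i\|\ge r_j+\gamma_j\}
\]
are connected and miss $\partial D_j$. The first lies inside $D_j$ and the second outside.
This proves the claim.

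By \eqref{eq:levels} and \eqref{eq:hyp1},
\begin{equation}\label{eq:gap}
\dist(D_{j+1},\R^3\setminus D_j)\ge(5\gamma_j/M)^{1/\alpha}>1/m .
\end{equation}
Hence there are $b\ge1$, numbers $L_j=\exp(Cj^b)$, and homeomorphisms
$\Phi_j\colon\B\to D_j$ such that $\bil\Phi_j\le L_j$ and
$D_{j+1}\subset\Phi_j((1-1/L_j)\B)$ for $j\le J$.

\step{Step 2: the map $\varphi$}
Put $\lambda_j=\exp(-j^{b+1})$, $\rho_j=\lambda_1\cdots\lambda_j$ and $\rho_0=1$. We write
$K_j$ for numbers of the form $\exp(C(j+1)^{b+1})$, where $C$ may change from line to line.
Since $\log(1/\rho_j)\ge j^{b+2}/(b+2)$,
\begin{equation}\label{eq:gain}
\sum_{j\ge0}K_j\rho_j^{\mu}<\infty\qquad\text{for every }\mu>0 .
\end{equation}
Note also that $m\le K_J$.

For $j<J$, let $\sigma_j$ be the radial homeomorphism of $\B$ that equals $x/\lambda_j$ on
$\lambda_j(1-1/L_j)\B$ and is affine in the radius on the rest of $\B$. The set $\cC$ has at
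most $Cm^3$ points. So we can choose $\varsigma\in[1-1/L_J,1-1/(2L_J)]$ such that no point of
$\Phi_J^{-1}(\cC)$ has modulus within $1/K_J$ of $\varsigma$. Let
$\sigma_J(x)=(\varsigma+(1-\varsigma)|x|)\,x/|x|$ for $x\ne0$. Define
$e_j=\Phi_j\circ\sigma_j\circ\Phi_j^{-1}$ on $D_j$ and $e_j=\id$ elsewhere, and put
\[
\varphi_j=e_j\circ\dots\circ e_1,\quad \varphi=\varphi_J,\quad
\Xi_j=\varphi_{j-1}^{-1}\circ\Phi_j,\quad V_j=\Xi_j(\B),\quad z_*=\Xi_J(0).
\]
We have $V_{j+1}\subset\Xi_j(\frac12\B)$ for $j<J$. With $V_0=D_0=\R^3$ and
$V_{J+1}=\{z_*\}$, we call $V_j\setminus V_{j+1}$ the \emph{level} $j$, for $0\le j\le J$.
The map $\varphi$ sends it into $D_j\setminus D_{j+1}$.

On $V_j$, each $\sigma_i$ with $i<j$ acts as a pure dilation. Therefore
\[
[\rho_{j-1}\nabla\varphi_{j-1}]\le L_1^2\cdots L_{j-1}^2\le K_j\ \text{ on }V_j,
\qquad [\rho_j^{-1}\nabla\Xi_j]\le K_j\ \text{ on }\B .
\]
Together with $V_{j+1}\subset\Xi_j(\frac12\B)$, this gives $|z-z_*|\le K_j\rho_j$ on $V_j$
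for $j\ge1$, and
\begin{align}
&|z-z_*|\ge\rho_j/K_j,&&[\rho_j\nabla\varphi]\le K_j
&&\text{on level }j<J,\label{eq:phi1}\\
&|\nabla\varphi(z)|\le K_J/|z-z_*|,&&|(\nabla\varphi)^{-1}|\le K_J\rho_J
&&\text{on level }J.\label{eq:phi2}
\end{align}
By the choice of $\varsigma$, points of $\varphi^{-1}(\cC)$ on level $J$ also have distance
at least $\rho_J/K_J$ from $z_*$. The maps $\varphi^{(r)}$ are obtained by making $\sigma_J$
linear near the origin.

\step{Step 3: the maps $\pi$ and $\varrho$}
Let $\pi(x)=\hat\pi(\|x\|)\,x/\|x\|$. Here $\hat\pi$ is the piecewise affine function with
$\hat\pi(0)=0$, $\hat\pi(r_j)=\rho_j$ for $1\le j\le J+2$, and $\hat\pi(r)=r$ for $r\ge5$. By
\eqref{eq:levels}, we have $r_{j+2}\le\|w\circ\varphi\|\le r_{j-1}$ on level $j\ge1$, and
$\|w\circ\varphi\|\ge r_2$ on level $0$. Hence
\begin{equation}\label{eq:pi}
[\rho_j^{-1}\nabla\pi(w\circ\varphi)]\le K_j\qquad\text{on level }j .
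\end{equation}
Put $\mu=1/(2p+1)$ and $\varrho(z)=\min\{1,\max\{2|z-z_*|,\rho_J\}^{1+\mu}\}$. Then
\begin{equation}\label{eq:rho}
\rho_j^{1+\mu}/K_j\le\varrho\le K_j\rho_j^{1+\mu}\qquad\text{on level }j .
\end{equation}

\step{Step 4: the estimates}
Let $a\in\varphi^{-1}(\cC)$. By \eqref{eq:gain}--\eqref{eq:phi2} and \eqref{eq:rho}, we have
$\varrho(a)\le C|a-z_*|$, and $\varrho|\nabla\varphi|\le C$ on $B(a,|a-z_*|/2)$. Thus
$\varphi$ is $C/\varrho(a)$-Lipschitz on $B(a,\varrho(a)/C)$. The separation of $\cC$ and the
inequality $\varrho(z_*)\le\varrho(a)$ now give (1).

Extend $\varphi^{-1}$ continuously by sending $\Phi_J(\varsigma\B)$ to $z_*$. It maps $\cC$
into $\cC'$. By \eqref{eq:gap}, its gradient is at most $K_j\rho_j$ within distance $1/m$ of
$D_j\setminus D_{j+1}$. With \eqref{eq:rho} we obtain
\begin{equation}\label{eq:weight}
\omega'\le K_j\rho_j^{-\mu}\,\omega\circ\varphi\qquad\text{on level }j .
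\end{equation}
Since also $\omega'\le m|z-z_*|/\varrho$, assertion (3) follows.

In $\nabla w'=\nabla\pi\,\nabla w\,\nabla\varphi$ the factors $\rho_j$ and $1/\rho_j$ cancel.
By \eqref{eq:Psi}, \eqref{eq:phi1} and \eqref{eq:pi}, we have
$\Psi(\nabla w')\le K_j\Psi(\nabla w)\circ\varphi$ on level $j<J$. On level $J$ there is an
additional factor $(\rho_J/|z-z_*|)^p$, but there
$\omega'\le K_J\rho_J^{-\mu}|z-z_*|/\rho_J$. Together with \eqref{eq:weight}, this gives on
every level
\[
(\omega')^{2p}\,\Psi(\nabla w')\le
K_j\rho_j^{-2p\mu}\big(\omega^p\Psi(\nabla w)\big)\circ\varphi .
\]
Finally, $\det\nabla\varphi\ge\rho_j^{-3}/K_j$ on level $j$. By \eqref{eq:hyp2}, the
contribution of this level to the integral in (2) is at most
$K_j\rho_j^{3-(1+\mu)-2p\mu}M=K_j\rho_jM$. We conclude by \eqref{eq:gain}.
\end{proof}

For model (S) we also need the version without cavities.

\begin{lemma}\label{lem:solid}
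Let $w\in\cA(A)$ be the uniform limit of embeddings $f_i$ with $\|f_i(x)-x\|\le1/4$, and let
$\int_A\Psi(\nabla w)\le M$. Then there is $w'\in\cA(\{\|x\|<6\})$ with
$\int\Psi(\nabla w')\le C(M)$ that is the uniform limit of embeddings equal to $f_i$ on
$\{\|x\|\ge11/2\}$.
\end{lemma}

\begin{proof}
The map $w$ is H\"older continuous by Morrey's inequality. Steps 1--3 above apply with
$\cC=\emptyset$ and $m=J=\infty$. The sets $V_j$ shrink to a point $z_*$, the map
$\varphi=\lim\varphi_j$ is defined away from it, and $\pi$ collapses $\{\|x\|\le3\}$ to the
origin. Put $w'=\pi\circ w\circ\varphi$ and $w'(z_*)=0$. Then $\|w'\|\le\rho_j$ on $V_{j+1}$,
so $w'$ is continuous. Its energy is at most $M\sum K_j\rho_j^3$, and the point $z_*$ is
removable for $W^{1,p}$.

Let $\tilde f_i$ be the filling of $f_i$ in $\{\|x\|\le2\}$, and let $\pi_j$ be the map of
Step 3 for $J=j$. As $i\to\infty$, the embeddings $\pi_j\circ\tilde f_i\circ\varphi_j$
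converge uniformly to $w'$ outside $V_{j+1}$. On $V_{j+1}$ their maximum norm is at most
$\rho_j$ for large $i$. It remains to let $j=j(i)$ tend to infinity slowly.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:glue}}

Take $\eta$ as in Subsection~\ref{sec:imm} and $k_0=C_0+10$. Constants $C$ may depend on
$M$, but not on $k$, $m$ or $u$. Let $S$ be the union of the boundaries of the cells, $\cC_0$
the set of their centers, and $\cL=\overline{O^+}\setminus O^-$. Let $u_i\to u$ be
embeddings. We only use cells at distance at least $m$ from $\partial O$.

\step{Step 1: pores become points}
In the cell with center $a$, put $\chi(a+r\xi)=a+(\frac12-\beta+2\beta r)\xi$ for $\|\xi\|=1$
and $0<r\le\frac12$. Then $\chi$ embeds $\R^3\setminus\cC_0$ into $E$ and is the identity on
$S$. We have $|\nabla\chi|\le C/r$ and $\det\nabla\chi\ge1/(Cr^2)$. So $\hat u=u\circ\chi$
satisfies, in each cell $R$,
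\begin{equation}\label{eq:hat}
\int_R\big(|\nabla\hat u|+\dist(\cdot,\cC_0)^p\Psi(\nabla\hat u)\big)
\le C\int_{R\cap E}\Psi(\nabla u).
\end{equation}
By \eqref{eq:ext} and Morrey's inequality,
\begin{equation}\label{eq:holder}
|\hat u(x)-\hat u(x')|\le Cm^{1-\alpha}\big(|x-x'|^\alpha+1\big)
\qquad\text{for }|x-x'|\le m .
\end{equation}
Let $\chi^{(r)}$ be a periodic bi-Lipschitz homeomorphism of $\R^3$ that equals $\chi$
outside the $r$-neighborhood of $\cC_0$. Let $\tilde u_i$ be the filling of $u_i$ in the
inner cubes, and put $\hat u_i=\tilde u_i\circ\chi^{(1/i)}$. These embeddings converge to
$\hat u$ locally uniformly away from $\cC_0$. For large $i$ we have
$|\hat u_i-\hat u|\le Cm^{1-\alpha}$ by \eqref{eq:ext}. For $m\ge m_0$, both $\hat u$ and
$\hat u_i$ are therefore within $2\eta m$ of the identity.

\step{Step 2: lifting and closing}
Let $w=\mathsf L\hat u$, $f_i=\mathsf L\hat u_i$ and $\cC=\mathcal N\cap g^{-1}(\cC_0)$. Fix
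a Whitney cube and work in its normalized coordinates, keeping only the points of $\cC$ with
$\|x\|\le13/2$. By Lemma~\ref{lem:imm}, the shell $A$ is covered by a bounded number of balls
on which $g/m$ is $C$-bi-Lipschitz and $w=g^{-1}\circ\hat u\circ g$. The points of $\cC$ have
mutual distances at least $1/(Cm)$, and
\begin{equation}\label{eq:wg}
\omega(x)\le C\dist(g(x),\cC_0)\qquad\text{for }x\in A .
\end{equation}
Hence \eqref{eq:lift} and Step 1 give the hypotheses of Proposition~\ref{prop:close}, with a
constant $C$ in place of $M$.

We apply that proposition in every Whitney cube and return to the original coordinates. The
resulting maps fit together to global maps $\pi,\varphi,\varrho$, with $\pi=\varphi=\id$ and
$\varrho=1$ outside the Whitney cubes. Let $\cC'$ consist of $\varphi^{-1}(\cC)$ and all the
points $z_*$. Put $w'=\pi\circ w\circ\varphi$ on $Q_n\setminus\cC'$ and $w'=\id$ outside
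$Q_n$. Define
\[
t=\varrho\,d/m,\qquad \omega'=\min\{1,\dist(\cdot,\cC')/t\},
\]
with $\omega'=1$ on $\partial Q_n$. The function $t\le1$ is $C$-Lipschitz. It vanishes exactly
on $\partial Q_n$ and equals $1$ at distance greater than $m$ from it. Distinct points of
$\cC'$ satisfy $|a-a'|\ge t(a)/C$. In a Whitney cube, $\omega'$ is at most $C$ times the
weight of the same name in Proposition~\ref{prop:close}. We claim that
\begin{equation}\label{eq:total}
\int_{\cL}t^{-s}(\omega')^{2p}\,\Psi(\nabla w')\dd z\le Ck^2m^3 .
\end{equation}
A Whitney cube of side $\ell$ contributes at most $C(m/\ell)^s\ell^3$. The sum over all
Whitney cubes is thus at most $Ck^2m^3\sum_j2^{(s-1)j}$, and the series converges because
$s<1$. Outside $Q_n$ we integrate $C(d/m)^{-s}$. In the core we have $w'=w$, and we use
\eqref{eq:hat} and the local bi-Lipschitz bounds for $g$. This proves \eqref{eq:total}.

Fill $f_i$ in all the cubes $\{\|x\|\le2\}$, and call the result $\tilde f_i$. Extend
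$f'_i=\pi\circ\tilde f_i\circ\varphi^{(1/i)}$ by the identity outside $Q_n$. Both $f'_i$ and
$w'$ move each point $x$ by at most $Cd(x)$, and $f'_i(Q_n)\subset Q_n$. So $w'$ is continuous
away from $\cC'$, and the $f_i'$ are homeomorphisms of $\R^3$. They converge to $w'$ uniformly
on $\{\omega'\ge\gamma\}$ for every $\gamma>0$. On $\partial O^-$ we have $f'_i=u_i$ and
$w'=u$.

\step{Step 3: gathering the cavities into the pores}
We construct four maps. The first is a shift. Let $\phi$ be a cut-off function with
$|\nabla\phi|\le C/m$ that equals $1$ within distance $2m$ of $\partial Q_n$ and vanishes
beyond distance $3m$. For $\xi\in Q$ put $T_\xi(x)=x+\phi(x)\xi$ and $t_\xi=t\circ T_\xi$.

The second map moves the cavities away from $S$. Fix $\gamma=\gamma(M)>0$ so small that the
balls $B(a,6\gamma t_\xi(a))$, for $a\in T_\xi^{-1}(\cC')$, are disjoint, have radius less than
$1/2$, and $t_\xi$ varies on each by a factor of at most $2$. Move each coordinate of $a$ away
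from a nearest integer by $\gamma t_\xi(a)$, and call the new point $\bar a$. Put
\[
\psi(x)=x+\sum_a\Big(1-\frac{|x-\bar a|}{4\gamma t_\xi(a)}\Big)^+(a-\bar a).
\]
The sum is $\frac12$-Lipschitz, so $\psi$ is a bi-Lipschitz homeomorphism. It is the identity
on $\partial O^-$ and outside $O^+$, and $\psi(\bar a)=a$. For $x\in S$ we have
$|x-\bar a|\ge\gamma t_\xi(a)$, and hence $t_\xi(x)\le C|x-\bar a|$. So there are small
constants $\kappa,\gamma'>0$, depending only on $M$, such that
\begin{equation}\label{eq:avoid}
\omega'(T_\xi(\psi(x)))\ge\gamma'\qquad\text{whenever }\dist(x,S)\le2\kappa t_\xi(x).
\end{equation}

The third map thins the cell walls. In a cell with center $a$, for $x$ on its boundary and
$\frac12\le r\le1$, put
\[
\Theta(a+r(x-a))=x-\kappa t_\xi(x)(1-r)(x-a).
\]
Extend $\Theta$ affinely in $r\in[0,\frac12]$, with $\Theta(a)=a$. We call the part of the cell
with $r\ge\frac12$ its \emph{outer half}. For small $\kappa$, the map $\Theta$ is
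$C$-Lipschitz and is bi-Lipschitz on the rest of the cell. It sends the outer half into the set
in \eqref{eq:avoid}, and $\det\nabla\Theta\ge(t_\xi\circ\Theta)/C$ there. It is the identity on
$S$. Replacing $t_\xi$ by $\max\{t_\xi,1/l\}$ gives homeomorphisms $\Theta_l\to\Theta$. Since
$\xi\in Q$, the set $S\cap\{t_\xi=0\}$ is a finite union of segments. So $\Theta$ degenerates
only on a set contained in finitely many planes.

The fourth map opens the pores. There is a periodic embedding $\zeta$ of $E^*$, equal to the
identity on $S$ and locally bi-Lipschitz with $[\nabla\zeta]\le C$, that maps the matrix of
each cell into its outer half. If $Z$ contains a convex body, we stretch that body over the
complement of the outer half. Otherwise $Z$ contains a small square $[-r,r]^2\times\{0\}$ in
suitable orthonormal coordinates. We then first open the square to an octahedron by the map
$x\mapsto x+\frac12\operatorname{sign}(x_3)(r-\|x\|)^+e_3$.

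Let $\tau=T_\xi\circ\psi\circ\Theta\circ\zeta$. We define
\begin{equation}\label{eq:v}
v=w'\circ\tau\ \text{ on }\cL\cap E,\qquad v=u\ \text{ on }O^-\cap E^*,\qquad
v=\id\ \text{ on }E^*\setminus O^+ .
\end{equation}
By \eqref{eq:avoid}, this map is well defined and continuous.

\step{Step 4: the energy}
On $\cL\cap E$ the map $\tau$ is injective outside a null set, with $|\nabla\tau|\le C$ and
$\det\nabla\tau\ge(t\circ\tau)/C$. Thus $\Psi(\nabla\tau)\le C(t\circ\tau)^{-s}$. A change of
variables and \eqref{eq:avoid} give
\[
\int_{\cL\cap E}\Psi(\nabla v)\le
C\int_{\{z\in\cL:\ \dist(T_\xi^{-1}z,S)\le Ct(z)\}}
t^{-1-s}(\omega')^{2p}\,\Psi(\nabla w')\dd z .
\]
If $t(z)<1$, then $T_\xi^{-1}z=z-\xi$. So each $z$ belongs to the domain of integration for a
set of $\xi\in Q$ of measure at most $Ct(z)$. By \eqref{eq:total}, the mean of the right-hand
side over $\xi$ is at most $Ck^2m^3$. We fix a $\xi$ for which this bound holds.

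On each outer half, the continuous map $w'\circ T_\xi\circ\psi\circ\Theta$ is locally in
$W^{1,p}$ away from finitely many planes. The same estimate shows that its gradient lies in
$L^p$. Hence it belongs to $W^{1,p}$, and $v\in W^{1,p}_{\rm loc}(E;\R^3)$.

The homeomorphism $F_i=f'_i\circ T_\xi\circ\psi$ is the identity outside $O^+$ and equals
$\tilde u_i$ on $\partial O^-$. Consequently $u_i(O^-\cap E^*)\subset\tilde u_i(O^-)=F_i(O^-)$.
Consider the map equal to $u_i$ on $O^-$, to $F_i\circ\Theta_l\circ\zeta$ on $\cL$, and to the
identity elsewhere. It is an embedding of $E^*$. Letting first $l\to\infty$ and then
$i\to\infty$, we obtain $v$ on $E$. This proves the theorem in model (V).

\step{Step 5: the soft inclusions}
In model (S) we must also define $v$ in the pores of $\cL$, with finite energy but without a
uniform bound. Fix a small $r>0$ and put $\bar w=\mathsf L(u\circ\chi^{(r)})$. In normalized
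coordinates, $\int_{\{1/3<\|x\|<6\}}\Psi(\nabla\bar w)\le M'$, where $M'$ depends on $u$, $m$
and $r$ but not on the Whitney cube. Apply Lemma~\ref{lem:solid} to $3\bar w(\cdot/3)$ and to
the correspondingly rescaled embeddings $\mathsf L(u_i\circ\chi^{(r)})$. This redefines $\bar w$
on each cube $\{\|x\|<2\}$, so that it is defined on all of $Q_n$.

Extend $\bar w'=\pi\circ\bar w\circ\varphi^{(r)}$ by the identity. By
Proposition~\ref{prop:close}(3), this continuous map has finite energy on $Q_n$, and so lies in
$W^{1,p}_{\rm loc}(\R^3;\R^3)$. As in Step 2, it is a uniform limit of homeomorphisms that are
the identity outside $Q_n$ and equal $u_i$ on $\partial O^-$. If $r$ is small enough,
Proposition~\ref{prop:close}(3) and \eqref{eq:wg} show that $\bar w'=w'$ on
$\{\omega'\ge\gamma'\}$. Therefore $\bar w'\circ\tau$ extends \eqref{eq:v} to all of $\cL$. Its
energy is finite on the outer halves by Step 4, and on their complements because $\Theta$ is
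bi-Lipschitz there. The approximating embeddings are built as in Step 4. \qed

\section{$\Gamma$-limit of the elastic energy}\label{sec:gamma}

\subsection{The limiting density}\label{sec:density}
For $v\in\cT_n$, let $W_v(F,G)$ be the normalized integral in \eqref{eq:Whom}. By
\eqref{eq:Psi}, \ref{E2} and \ref{E3}, the function $W_v$ is continuous and
$W_v(F,G)\le C_v\Psi(F)$. So $\Wh$ is upper semicontinuous, and by the Lindel\"of property it
is the infimum of countably many $W_v$. The choice $v=\id$ gives $\Wh\le C\Psi$.

For the bound from below, apply Jensen's inequality on the segments parallel to the axes that
cross $Q_n$ within distance $\beta$ of the grid lines. These segments lie in $E$, and we get
$|F|^p\le Cn^{-3}\int_{Q_n\cap E}|F\nabla v|^p$. The embeddings that approximate $v$ map
$Q_n\cap E^*$ into $Q_n$. Hence $\int_{Q_n\cap E}\det\nabla v\le n^3$ by Lemma~\ref{lem:deg}.
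Jensen's inequality and \ref{E1} then give
$\theta(\det F)\le C+Cn^{-3}\int_{Q_n\cap E}\theta(\det(F\nabla v))$. It follows that
$\Wh\ge\Psi/C-C$.

\subsection{Lower bound}

\begin{proposition}\label{prop:lower}
If $(y_\eps,P_\eps)\to(y,P)$ and $\cJ_\eps(y_\eps,P_\eps)$ is bounded, then
\[
\int_\Omega\Wh(\nabla y,P)\dd x\le\liminf_{\eps\to0}
\int_{\Omega^1_\eps}W^1\Big(\frac x\eps,\nabla y_\eps P_\eps^{-1}\Big)\dd x .
\]
\end{proposition}

\begin{proof}
By compactness, $y\in\cA(\Omega)$. Pass to a subsequence that attains the lower limit and along
which the integrands on the right, extended by zero, converge weakly-$*$ to a measure $\nu$.
Almost every $x_0\in\Omega$ has the following properties. The map $y$ is differentiable at
$x_0$, the matrix $F=\nabla y(x_0)$ has positive determinant, and the total variation of
$\nu-\nu_0\dd x$ on $B(x_0,r)$ is $o(r^3)$, where $\nu_0$ is the density of $\nu$ at $x_0$. Put
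$G=P(x_0)$. It suffices to prove that $\Wh(F,G)\le\nu_0$.

Fix $k\ge10$. For $r>0$ put $m=\lfloor r/\eps\rfloor$, $x_\eps=\eps\lfloor x_0/\eps\rfloor$, and
\[
u(z)=\eps^{-1}F^{-1}\big(y_\eps(x_\eps+\eps z)-y(x_0)\big).
\]
Take first $r$ and then $\eps$ small. By differentiability and uniform convergence,
$|u-\id|\le\eta m$ on $O\cap E^*$. The energy hypothesis of Theorem~\ref{thm:glue} holds with a
constant $M$ that depends on $F$ and $\nu_0$ but not on $k$. A translate of the resulting map
$v$ belongs to $\cT_{(k+8)m}$. Hence
\[
(k+8)^3\Wh(F,G)\le\frac1{m^3}\int_{O^-\cap E}W^1(z,F\nabla u\,G^{-1})\dd z+Ck^2 .
\]
We have $F\nabla u\,G^{-1}=(\nabla y_\eps P_\eps^{-1})(P_\eps G^{-1})$. Let $\eps\to0$ and then
$r\to0$. By \ref{E3}, the upper limit of the first term on the right is at most $(k-8)^3\nu_0$.
We divide by $k^3$ and let $k\to\infty$.
\end{proof}

\subsection{Upper bound}

\begin{proposition}\label{prop:upper}
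Let $y\in\cA(\Omega)$, $P\in W^{1,q}(\Omega;\mathsf K)$ and $\gamma>0$. There are
$y_\eps\in\cA(\Omega^*_\eps)$, equal to $y$ near $\partial\Omega$ and converging uniformly to
$y$, such that $\limsup\cJ_\eps(y_\eps,P)\le\cJ(y,P)+C\gamma$.
\end{proposition}

\begin{proof}
Consider the common Lebesgue points of $\Wh(\nabla y,P)$ and of the countably many functions
$W_v(\nabla y,P)$ from Subsection~\ref{sec:density}. Vitali's covering theorem gives finitely
many disjoint closed cubes $R_j\subset\Omega$ and maps $v_j\in\cT_{n_j}$ with
\[
\sum_j\int_{R_j}W_{v_j}(\nabla y,P)\dd x\le\int_\Omega\Wh(\nabla y,P)\dd x+\gamma .
\]
We may also require that $\int_V\Psi(\nabla y)\le\gamma$ whenever
$|V|\le2|\Omega\setminus\bigcup R_j|$.

A \emph{block} of $R_j$ is a cube $\eps(a+Q_{n_j})\subset R_j$ with $a\in n_j\Z^3$. Put
$v_\eps(x)=\eps a+\eps v_j(x/\eps-a)$ on each block and $v_\eps=\id$ elsewhere. This map is a
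locally uniform limit of embeddings of $\Omega^*_\eps$ into $\Omega$. Choose
$\phi\in C^\infty_c(\Omega)$ equal to $1$ on $\bigcup R_j$. For $\xi\in Q$ define
\[
y_{\eps,\xi}=y\circ(\id+\eps\phi\,\xi)\circ v_\eps .
\]
For small $\eps$, these maps are limits of embeddings and equal $y$ near $\partial\Omega$. They
converge to $y$ uniformly in $x$ and $\xi$. As in \cite{CD}, we choose $\xi$ by averaging.

The chain rule holds for almost every $\xi$. Indeed, if $y^l$ are mollifications of $y$,
Fubini's theorem gives
\[
\int_Q\int_{R_j\cap\Omega^*_\eps}|\nabla y^l-\nabla y|^p(v_\eps(x)+\eps\xi)\,
|\nabla v_\eps(x)|^p\dd x\dd\xi\to0\qquad\text{as }l\to\infty .
\]
Fix $j$, and write $v=v_j$ and $n=n_j$. Let $R_j^\eps$ be the union of the blocks of $R_j$, and
let $x_\eps$ be the corner $\eps a$ of the block that contains $x$. Put
$X_\eps=x_\eps+\eps v(z)+\eps\xi$. The mean over $\xi$ of the matrix energy in $R_j^\eps$ equals
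\begin{equation}\label{eq:unfold}
\frac1{n^3}\int_{R_j^\eps}\int_Q\int_{Q_n\cap E}
W^1\big(z,\nabla y(X_\eps)\nabla v(z)P(x_\eps+\eps z)^{-1}\big)\dd z\dd\xi\dd x .
\end{equation}
For every $h\in L^1(\Omega)$, continuity of translations gives, uniformly in $z$,
\[
\int_{R_j^\eps}\int_Q|h(X_\eps)-h(x)|\dd\xi\dd x
\le\eps^{-3}\int_{R_j}\int_{B(x,Cn\eps)}|h(x')-h(x)|\dd x'\dd x\to0 .
\]
We apply this to $\nabla y$ and to $\Psi(\nabla y)$. The integrand in \eqref{eq:unfold} then
converges in measure. It is bounded by $C\Psi(\nabla y(X_\eps))\Psi(\nabla v(z))$, which
converges in $L^1$. Thus \eqref{eq:unfold} tends to $\int_{R_j}W_v(\nabla y,P)$.

By the same bound and \ref{E4}, the mean of the soft energy in the blocks is $O(\delta_\eps)$.
Outside the blocks, the upper limit of the elastic energy is at most $C\gamma$. It remains to
choose $\xi=\xi_\eps$ such that the chain rule holds and the energy does not exceed its mean.
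\end{proof}

\section{Conclusions and a variant with loads and plastic dissipation}\label{sec:concl}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Assertion (1) was proved in Section~\ref{sec:glue}, and the bounds on $\Wh$ in
Subsection~\ref{sec:density}. The soft energy is nonnegative, the hardening term is continuous,
and $\int|\nabla P|^q$ is lower semicontinuous. So (2) follows from
Proposition~\ref{prop:lower}. Assertion (3) follows from Proposition~\ref{prop:upper}, a
diagonal argument as $\gamma\to0$, and (2).
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:min}]
By \eqref{eq:ext2}, Morrey's inequality and the boundary condition, we have
$\sup_{\Omega^*_\eps}|y|\le C(1+\cJ_\eps(y,P))^{1/p}$. Comparison with $y_0$ and a constant
plastic strain shows that almost minimizers have bounded energy. They converge along a
subsequence by Theorem~\ref{thm:main}(1), and the limit satisfies the boundary condition. The
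characteristic functions of $\Omega^*_\eps$ converge weakly-$*$ to $|Q\cap E^*|$. Hence the load
terms converge along convergent sequences, and so does $\mathcal D$. The recovery sequences of
Theorem~\ref{thm:main}(3) keep the boundary values. The two $\Gamma$-limit inequalities now give
all assertions.
\end{proof}

The corollary covers one time step of an elastoplastic evolution. For this one takes
$\mathcal D(P)=\int_\Omega D(\bar P,P)\dd x$, where $\bar P$ is the previous plastic strain and
$D$ is a dissipation distance that is continuous on $\mathsf K\times\mathsf K$.

\begin{remark}
The blow-up of $\Wh$ is due to the global constraint. Smale--Hirsch theory gives a
$\Z^3$-periodic orientation-preserving immersion of a neighborhood of $S$. After squeezing $E$
into that neighborhood, we obtain a periodic map $g$ on $E$ with $[\nabla g]\le C$. For any
matrix $F$ and $\lambda=C'(1+|F|)$ with $C'$ large, the map $Fz+\lambda g(z)$ has positive
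Jacobian and energy at most $C(1+|F|^p)$ per cell. So in model (V), the local condition
$\det\nabla y>0$ alone would allow the periodic medium to be crushed to a point, or reflected,
at finite cost.
\end{remark}

\begin{remark}
We do not know whether Theorem~\ref{thm:main} holds for $s\ge1$, where the series in the proof of
\eqref{eq:total} diverges. Connected pores and exponents $p\le3$ also remain open. Finally, the
density of model (V) is at most that of model (S) for the same $Z$, but we have not determined
when the two agree.
\end{remark}

\end{document}
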